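\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\x{\mathbf{x}}
\def\q{\mathbf{q}}
\def\p{\mathbf{p}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\bs{\mathbf{s}}
\def\bK{\mathbf{K}}
\def\bQ{\mathbf{Q}}
\def\bY{\mathbf{Y}}
\def\bF{\mathbf{F}}
\def\bP{\mathbf{P}}
\def\bPhi{\boldsymbol{\Phi}}
\def\PG{\mathcal{P}}
\def\kmax{k_\mathrm{max}}
\def\wmax{\omega_\mathrm{max}}
\def\Ma{M_\mathrm{a}}
\def\Mf{M_\mathrm{f}}
\def\Cd{C_\mathrm{d}}
\def\HB{H_\mathrm{B}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Ornstein--Uhlenbeck motion and friction of a finite-size impurity in a dilute quantum fluid at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brownian motion of a finite-size impurity is derived from the nonlinear Fourier truncated Gross--Pitaevskii model in three dimensions, with no expansion in the impurity potential or in its inverse mass. For a nondegenerate ground state and an arbitrarily weak thermostat on the excitations, it is proved that the velocity of the dressed impurity becomes an Ornstein--Uhlenbeck process at low temperature $T$, with an error $O(\sqrt{T})$ uniform in time. The inertia of this process includes the added mass of the superfluid. Scattering theory then gives the friction of the infinite system with no adjustable parameter, and the diffusion constant is found to be independent of $T$. For a large impurity the prefactor of the Epstein drag, previously fitted to simulations, is obtained in closed form. It is always smaller than $1/2$ and equals $0.295$ at the simulated cutoff. The theory also accounts for the drop and partial recovery of the velocity correlator at short time-lags.
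\end{abstract}
\maketitle

\section{Introduction}

A slow object crosses a Bose--Einstein condensate at zero temperature without losing momentum \cite{PS}. At finite temperature it scatters thermal excitations, which both brake it and shake it. Its motion is therefore a local probe of the normal component of the fluid. A convenient setting for this problem is the Fourier truncated Gross--Pitaevskii (FTGP) model, where the condensate and the thermal cloud belong to one classical field with an ultraviolet cutoff \cite{Davis,KB}.

Giuriato and Krstulovic \cite{GK} simulated an immiscible impurity in this model. They found that its velocity resembles an Ornstein--Uhlenbeck (OU) process at large time-lags, and they described the friction with the Epstein law \cite{Epstein}
\begin{equation}
\gamma=\frac{4\pi}{3}\,\Cd\,a^2\rho_\mathrm{g}\langle v_\mathrm{g}\rangle .
\label{Eq:Epstein}
\end{equation}
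Here $a$ is the impurity radius, $\rho_\mathrm{g}$ the non-condensed mass density and $\langle v_\mathrm{g}\rangle$ the mean group velocity of the excitations. The fitted $\Cd$ was of order $0.1$, whereas specularly reflected molecules give $\Cd=1$. They left open the derivation of the OU dynamics, the calculation of $\Cd$, and the origin of a partial recovery of the velocity correlator at short time-lags.

Related theories start from a kinetic or Markovian description. Baym, Barrera and Pethick \cite{BBP} expressed the phonon drag on an electron bubble in helium through a transport cross section. Kinetic treatments also exist for microspheres \cite{Li} and for massive quasiparticles in a phonon gas \cite{Castin}. Petkovi\'c and Ristivojevic \cite{PR} obtained the friction and the OU relaxation at arbitrary coupling from a transport equation, for a heavy point impurity in one dimension. Reservoir methods have been applied to solitons \cite{MB} and to weak impurities \cite{Ronning}. Recently, Krause and Bradley \cite{Krause} derived stochastic equations for general collective coordinates, to second order in the coupling to a homogeneous Bogoliubov bath. An immiscible impurity lies outside such an expansion, since it reflects the waves completely. For a bath of classical particles, the OU limit of a heavy body is a theorem \cite{DGL}. We know of no corresponding derivation from the nonlinear dynamics of a condensate.

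In this work we give that derivation at low temperature and address the three open questions of Ref.~\onlinecite{GK}. In the next section we separate the dressed impurity from the excitations. We also show that a closed box is never diffusive, so that a weak sink of momentum is needed. In Section~\ref{sec:motion} we prove the OU limit, assuming neither a kinetic equation nor a Markovian force on the impurity. We then evaluate the friction by scattering theory and obtain $\Cd$ for a large impurity.

\section{Low temperature model}
\label{sec:model}

We set $\hbar=1$ and measure the temperature $T=1/\beta$ in units of energy. The field $\psi$ lives in a periodic cube of side $L$ and contains only wave numbers $k\le\kmax$. The projector on these modes is $\PG$. The Hamiltonian of Ref.~\onlinecite{GK} is
\begin{align}
H=\frac{\p^2}{2M}+\int\Big(&\frac{|\nabla\psi|^2}{2m}+\frac g2\big(\PG|\psi|^2\big)^2\nonumber\\
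&+V(\x-\q)|\psi|^2\Big)\dd\x ,
\label{Eq:H}
\end{align}
where $g>0$ and $V=\PG V$ is the projection of a radial potential. The impurity has position $\q$, mass $M$ and velocity $\bv=\p/M$. The number of bosons $N=\|\psi\|^2$ is fixed.

We pass to the frame of the impurity \cite{LLP} and remove the global phase by writing $\psi(\x+\q)=e^{i\theta}\phi(\x)$, with
\begin{equation}
\phi=L^{-3/2}\sqrt{N-\|\chi\|^2}+\chi,\qquad \int\chi\,\dd\x=0 .
\end{equation}
Then $H=\p^2/2M+E[\chi]$, and the field momentum is $\bK[\chi]=-i\int\chi^*\nabla\chi\,\dd\x$. Up to a total derivative, the Lagrangian reads $(\p+\bK)\cdot\dot\q-N\dot\theta+i\int\chi^*\dot\chi\,\dd\x-H$. The exact equations of motion are therefore
\begin{equation}
i\dot\chi=\frac{\delta E}{\delta\chi^*}+i\bv\cdot\nabla\chi,\qquad
\bP\equiv\p+\bK[\chi]=\mathrm{const}.
\label{Eq:motion}
\end{equation}
They preserve the Gibbs distribution $\propto e^{-H/T}\dd\p\,\dd\chi$, whose average we denote by $\langle\cdot\rangle$. The transformation
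\begin{equation}
\Theta:\quad \p\to\p,\qquad\chi(\x)\to\chi^*(-\x)
\end{equation}
preserves this distribution and reverses the direction of time.

We make one assumption on the zero temperature state $\phi_0$. It is real, has positive mean, and is the nondegenerate lowest eigenfunction of its own mean-field operator $h=\PG(-\nabla^2/2m+V+g\PG[\phi_0^2])$, with eigenvalue $\mu$. Without a cutoff this would follow from $\phi_0$ having no nodes. For every $\phi$ with $\|\phi\|^2=N$, completing the square gives
\begin{equation}
E-E_0=\big(\phi,(h-\mu)\phi\big)+\frac g2\big\|\PG[|\phi|^2-\phi_0^2]\big\|^2 ,
\label{Eq:square}
\end{equation}
where $(\cdot,\cdot)$ is the scalar product. Hence $E$ has a unique and nondegenerate minimum $\chi_0$. By uniqueness, $\chi_0$ is even and has cubic symmetry.

\subsection*{Dressed impurity and excitations}

Let $\chi=\chi_0+\zeta$, with $\zeta=\zeta_1+i\zeta_2$, and let $\bs=\nabla\phi_0$. Since $E$ is invariant under complex conjugation, its quadratic part is
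\begin{equation}
E_2[\zeta]=(\zeta_1,L_+\zeta_1)+(\zeta_2,L_-\zeta_2),
\end{equation}
with $L_\pm$ positive definite on functions of zero mean. The momentum splits exactly as $\bK[\chi]=\bQ[\zeta]+\bK[\zeta]$, where
\begin{equation}
\bQ[\zeta]=-2(\bs,\zeta_2),\qquad \bK[\zeta]=2(\zeta_1,\nabla\zeta_2).
\end{equation}
The linearized field equation is
\begin{equation}
\dot\zeta_1=L_-\zeta_2+\bv\cdot\bs,\qquad\dot\zeta_2=-L_+\zeta_1 .
\label{Eq:linear}
\end{equation}
At constant $\bv$, its steady solution is the backflow $\zeta=i\bv\cdot\bY$, with $\bY=-L_-^{-1}\bs$. This flow carries the momentum $\Ma\bv$ and the energy $\Ma\bv^2/2$, where
\begin{equation}
\Ma=2(s_x,L_-^{-1}s_x)
\end{equation}
is the added mass \cite{Grant}. We write $M^*=M+\Ma$.

We now replace $(\p,\zeta)$ by a dressed velocity $\bu$ and an excitation field $z=z_1+iz_2$, defined by
\begin{equation}
\begin{split}
\zeta&=z+i\bu\cdot\bY,\\
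\p&=M\bu-\bQ[z]-2\big(z_1,\nabla(\bu\cdot\bY)\big).
\end{split}
\label{Eq:change}
\end{equation}
At linear order this map is inverted by $M^*\bu=\p+\bQ[\zeta]$. It is thus a smooth change of variables near the ground state. The nonlinear term is chosen so that, exactly,
\begin{equation}
\bP=M^*\bu+\bK[z].
\label{Eq:Psplit}
\end{equation}
Because $\bY$ is real and odd, $\Theta$ acts as $\bu\to\bu$, $z(\x)\to z^*(-\x)$.

In the energy, the cross term $-\bu\cdot\bQ[z]$ from $\p^2/2M$ cancels the cross term $2(z_2,L_-\bu\cdot\bY)=\bu\cdot\bQ[z]$ from $E_2$. Up to cubic terms,
\begin{align}
H-E_0&=\tfrac12M^*\bu^2+\HB[z],\nonumber\\
\HB[z]&=(z_1,L_+z_1)+(z_2,L_Mz_2),\label{Eq:HB}\\
L_M&=L_-+\frac2M\sum_i s_i\,(s_i,\cdot).\nonumber
\end{align}
Likewise, Eq.~\eqref{Eq:linear} becomes
\begin{equation}
\dot\bu=0,\qquad\dot z_1=L_Mz_2,\qquad\dot z_2=-L_+z_1 .
\label{Eq:BdG}
\end{equation}
These are the Bogoliubov equations around the impurity, with its recoil included in $L_M$. Differentiating Eq.~\eqref{Eq:Psplit} gives $M^*\dot\bu=\bF[z]$ up to cubic terms, where $\bF$ is $-\dd\bK[z]/\dd t$ evaluated along \eqref{Eq:BdG}:
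\begin{equation}
\bF[z]=(z_1,[\nabla,L_+]z_1)+(z_2,[\nabla,L_M]z_2).
\label{Eq:force}
\end{equation}
The dressed impurity feels no force linear in the waves, only their radiation pressure. We denote by $\langle\cdot\rangle_\mathrm{B}$ the average with weight $e^{-\HB/T}$ and dynamics \eqref{Eq:BdG}.

\subsection*{Momentum sink}

In a closed box the impurity cannot diffuse, at any temperature. This follows from an argument of Mazur's type \cite{Mazur}. In equilibrium $\p$ is Maxwellian and independent of $\chi$, so $\langle v_xP_x\rangle=T$. Since $P_x$ is conserved, $\langle[q_x(t)-q_x(0)]P_x\rangle=Tt$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\big\langle[q_x(t)-q_x(0)]^2\big\rangle\ge\frac{T\,t^2}{M+\langle K_x[\chi]^2\rangle/T}.
\label{Eq:Mazur}
\end{equation}
An OU law at all times requires that the momentum given to the waves be removed.

We therefore couple the excitations to a Langevin thermostat with an arbitrarily small rate $\nu>0$. Set
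\begin{equation}
\epsilon=\sqrt T,\qquad\bw=\sqrt{M^*}\,\bu/\epsilon ,
\end{equation}
and choose real linear coordinates $y$ for $z$ such that $\HB=T|y|^2/2$. Let $W(\bw,y)$ be the exact Gibbs density in these variables. The generator of the dynamics is
\begin{equation}
G=\mathcal L+\mathcal D,\qquad
\mathcal Df=\frac{\nu}{W}\nabla_y\cdot\big(\kappa^2W\nabla_yf\big),
\label{Eq:generator}
\end{equation}
where $\mathcal L$ is the time derivative along the full nonlinear flow \eqref{Eq:motion}. The factor $\kappa$ is a smooth, $T$-independent function of $M^*\bu^2/2+\HB$. It equals one near the ground state and is supported where the coordinates \eqref{Eq:change} are valid.

With respect to the Gibbs distribution, $\mathcal L$ is antisymmetric and $\mathcal D$ is symmetric, and this distribution remains stationary. The thermostat leaves $\bu$ unchanged. All the friction and noise acting on $\bu$ must therefore come from the Hamiltonian \eqref{Eq:H}.

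\section{Impurity motion}
\label{sec:motion}

We first state the main result. Define
\begin{equation}
\gamma_{L,\nu}=\frac1T\int_0^\infty e^{-2\nu t}\langle F_x(0)F_x(t)\rangle_\mathrm{B}\,\dd t .
\label{Eq:GreenKubo}
\end{equation}
Since $\bF$ is quadratic, $\gamma_{L,\nu}$ is exactly proportional to $T$. It is the integral of a power spectrum against a Lorentzian. It is thus positive unless $\bF\equiv0$, a case with no scattering that we exclude.

Fix $\nu>0$ and all the parameters of the model, and let $T\to0$. \emph{Then every equilibrium moment $\langle w_{i_1}(t_1)\cdots w_{i_n}(t_n)\rangle$ differs by $O(\sqrt T)$ from its value for the stationary OU process}
\begin{equation}
M^*\dd\bu=-\gamma_{L,\nu}\,\bu\,\dd t+\sqrt{2\gamma_{L,\nu}T}\,\dd\mathbf B ,
\label{Eq:OU}
\end{equation}
\emph{where $\mathbf B$ is a standard Brownian motion. The correlator of the physical velocity, $C_v(t)=\langle v_x(0)v_x(t)\rangle/\langle v_x^2\rangle$, is}
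\begin{equation}
C_v(t)=\frac{M}{M^*}e^{-t/\tau}+e^{-\nu t}C_\mathrm{B}(t)+O(\sqrt T)
\label{Eq:Cv}
\end{equation}
\emph{for $t\ge0$, with}
\begin{equation}
\tau=\frac{M^*}{\gamma_{L,\nu}},\qquad
C_\mathrm{B}(t)=\frac{\langle Q_x[z(0)]\,Q_x[z(t)]\rangle_\mathrm{B}}{MT}.
\end{equation}
\emph{Both error bounds are uniform in all the times.} Their constants may depend on $n$ and on the fixed parameters, including $L$ and $\nu$.

The proof uses the method of perturbed test functions \cite{Kurtz}, together with the symmetry $\Theta$.

\emph{Expansion of the generator.} We extend each polynomial in $(\bw,y)$ to the whole phase space by multiplying it by $\kappa$. The minimum of $H$ is unique, so the region $\kappa\ne1$ has probability $O(e^{-b/T})$ for some $b>0$. This region contributes less than any power of $\epsilon$ to what follows, and we omit $\kappa$. The minimum is also nondegenerate. By Laplace's method, the average of a polynomial then equals its standard Gaussian average $\langle\cdot\rangle_0$ up to $O(\epsilon)$. For functions, $O(\epsilon^j)$ will mean a bound in every norm $\langle|\cdot|^r\rangle^{1/r}$ with $1\le r<\infty$. The Markov evolution $e^{tG}$ does not increase these norms, because the Gibbs distribution is stationary.

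Taylor's formula gives, on any polynomial,
\begin{equation}
G=G_0+\epsilon G_1+\epsilon^2G_2+O(\epsilon^3),
\end{equation}
where the $G_j$ have polynomial coefficients. By Eqs.~\eqref{Eq:HB} and \eqref{Eq:BdG},
\begin{equation}
G_0=(Ay)\cdot\nabla_y+\nu(\nabla_y^2-y\cdot\nabla_y).
\end{equation}
The matrix $A$ is antisymmetric, since \eqref{Eq:BdG} conserves $\HB$. On Hermite polynomials of degree $d$ in $y$, $e^{tG_0}$ is the rotation $y\to e^{tA}y$ multiplied by $e^{-d\nu t}$. Hence $G_0$ is invertible on polynomials whose Gaussian average over $y$ vanishes.

For a polynomial $f(\bw)$ we have $\mathcal Df=0$, and $M^*\dot\bu=\bF+\ldots$ gives
\begin{equation}
G_0f=0,\quad G_1f=\bPhi(y)\cdot\nabla f,\quad \bPhi=\frac{\bF}{T\sqrt{M^*}} .
\end{equation}
The quadratic form $\bPhi$ is independent of $T$. It has zero Gaussian mean, being a time derivative under \eqref{Eq:BdG}, and so has Hermite degree two.

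\emph{Correctors.} Define the polynomials
\begin{align}
f_1&=-G_0^{-1}\bPhi\cdot\nabla f,\nonumber\\
\bar Gf&=\langle G_1f_1+G_2f\rangle_y,\\
f_2&=-G_0^{-1}(G_1f_1+G_2f-\bar Gf),\nonumber
\end{align}
where $\langle\cdot\rangle_y$ is the Gaussian average over $y$ alone. Then $f^\epsilon=f+\epsilon f_1+\epsilon^2f_2$ satisfies
\begin{equation}
Gf^\epsilon=\epsilon^2\bar Gf+O(\epsilon^3).
\label{Eq:corrector}
\end{equation}

\emph{Identification of $\bar G$.} The operator $\bar G$ involves the nonlinear terms of Eq.~\eqref{Eq:motion}, but we need not compute them. Take a second polynomial $\tilde f(\bw)$. Since $\mathcal D\tilde f=0$,
\begin{equation}
\begin{split}
\langle\tilde f\,Gf^\epsilon\rangle&=-\langle(\mathcal L\tilde f)f^\epsilon\rangle\\
&=-\langle(\mathcal L\tilde f)f\rangle-\epsilon^2\langle(\bPhi\cdot\nabla\tilde f)f_1\rangle_0+O(\epsilon^3).
\end{split}
\end{equation}
The term $\langle(\mathcal L\tilde f)f\rangle$ vanishes exactly, because $f$ is even under $\Theta$ and $\mathcal L\tilde f$ is odd. In the next term we use $-G_0^{-1}\bPhi=\int_0^\infty e^{tG_0}\bPhi\,\dd t$ and cubic symmetry. Comparison with Eq.~\eqref{Eq:corrector} gives
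\begin{equation}
\langle\tilde f\,\bar Gf\rangle_0=-\lambda\langle\nabla\tilde f\cdot\nabla f\rangle_0,\qquad
\lambda=\frac{\gamma_{L,\nu}}{M^*T}.
\end{equation}
This holds for every $\tilde f$. A Gaussian integration by parts yields $\bar G=\lambda(\nabla_\bw^2-\bw\cdot\nabla_\bw)$. Since $\epsilon^2\lambda=1/\tau$, the operator $\epsilon^2\bar G$ is the generator of \eqref{Eq:OU}.

\emph{Uniformity in time.} Let $f$ be a Hermite polynomial of degree $d\ge1$ in $\bw$. By Eq.~\eqref{Eq:corrector}, $R=(G+d/\tau)f^\epsilon$ is $O(\epsilon^3)$. Therefore
\begin{equation}
\begin{split}
e^{tG}f^\epsilon-e^{-td/\tau}f^\epsilon&=\int_0^te^{-(t-t')d/\tau}e^{t'G}R\,\dd t'\\
&=O(\epsilon^3\tau)=O(\epsilon)
\end{split}
\end{equation}
for all $t\ge0$. By linearity, $e^{tG}f=e^{t\epsilon^2\bar G}f+O(\epsilon)$ for every polynomial $f(\bw)$. A multi-time moment is the average of an alternating sequence of multiplications by $w_i$ and evolutions $e^{tG}$. We replace these evolutions one at a time, starting from the innermost. The OU evolution keeps the degree and the coefficients of a polynomial bounded. By H\"older's inequality each replacement thus costs $O(\epsilon)$, which proves the statement on moments.

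Finally, Eq.~\eqref{Eq:change} gives
\begin{equation}
\sqrt{M/T}\,v_x=\sqrt{M/M^*}\,w_x+\ell(y)+O(\epsilon),
\end{equation}
with $\ell=-Q_x[z]/\sqrt{MT}$ linear in $y$. In the identity
\begin{equation}
e^{tG}\ell-e^{tG_0}\ell=\int_0^te^{(t-t')G}(G-G_0)e^{t'G_0}\ell\,\dd t'
\label{Eq:Duhamel}
\end{equation}
the integrand is $O(\epsilon e^{-\nu t'})$, so the integral is $O(\epsilon)$ for all $t$. The cross correlations of $w_x$ and $\ell$ are $O(\epsilon)$, because $\bw$ and $y$ are independent under $\langle\cdot\rangle_0$. With $\langle v_x^2\rangle=T/M$, this gives Eq.~\eqref{Eq:Cv} and completes the proof.

The result shows that two masses are involved. Equipartition holds with the bare mass $M$, whereas the relaxation time contains $M^*$. Only a fraction $M/M^*$ of the velocity variance relaxes slowly.

The same force correlator governs the isolated system. For $\nu=0$ and fixed $t$, Eq.~\eqref{Eq:Duhamel} holds with $\ell$ or $\Phi_x$, and its right-hand side is $O(\epsilon t)$. Hence $C_v=M/M^*+C_\mathrm{B}+O(\sqrt T)$ and, by stationarity,
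\begin{multline}
M^{*2}\big\langle[u_x(t)-u_x(0)]^2\big\rangle\\
=2\int_0^t(t-t')\langle F_x(0)F_x(t')\rangle_\mathrm{B}\,\dd t'+O(T^{5/2}).
\label{Eq:Helfand}
\end{multline}

\subsection*{Friction coefficient}

We now evaluate $\gamma=\lim_{\nu\to0}\lim_{L\to\infty}\gamma_{L,\nu}$. For $L\to\infty$, the leading term of Eq.~\eqref{Eq:Helfand} grows at large $t$ as $2\gamma Tt$, so $\gamma$ is a property of the isolated fluid. From here on we work under the usual assumptions of stationary scattering theory. Namely, the ground state and its linear modes have an infinite volume limit, the scattering and bound modes are complete, and the matrix elements of $\bF$ are regular enough to take $\nu\to0$ under the frequency integrals.

In infinite volume the zero-mean constraint drops out, and Eq.~\eqref{Eq:square} gives
\begin{equation}
L_-=h-\mu,\qquad L_+=L_-+2g\,\PG\phi_0\PG\phi_0 .
\end{equation}
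Far from the impurity, Eq.~\eqref{Eq:BdG} describes free waves of frequency
\begin{equation}
\omega=\mu x\sqrt{x^2+2},\quad x=\xi k,\quad\xi=(2m\mu)^{-1/2},
\label{Eq:bogo}
\end{equation}
up to $\wmax=\omega(\kmax)$. Each frequency corresponds to a single $k$. Equation \eqref{Eq:BdG} conserves frequency, energy and angular momentum. Its scattering matrix $S$ therefore multiplies the spherical harmonics of order $l$ by a phase $e^{2i\delta_l(\omega)}$.

We label a solution by its incoming amplitude $\alpha(\omega)$, a function of the direction $\hat{\mathbf k}$, normalized by $\HB=\int\omega\,\alpha^\dagger\alpha\,\dd\omega$. The force \eqref{Eq:force} is localized around the impurity and takes the form
\begin{equation}
F_x(t)=\iint\alpha^\dagger(\omega)\,\mathsf f(\omega,\omega')\,\alpha(\omega')\,e^{i(\omega-\omega')t}\dd\omega\,\dd\omega'+\ldots
\end{equation}
The omitted terms have no weight at zero frequency. Those in $\alpha\alpha$ and $\alpha^*\alpha^*$ oscillate at $\omega+\omega'$. Those involving a normalizable mode equal a frequency difference or sum times a square integrable matrix element of $K_x$, because $\bF=-\dot\bK$.

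For any wave packet, $\int F_x\,\dd t$ equals the incoming minus the outgoing value of $K_x$. These values are $\int k\,\alpha^\dagger\hat k_x\alpha\,\dd\omega$ and the same expression with $\alpha\to S\alpha$. Since $\alpha$ is arbitrary,
\begin{equation}
2\pi\,\mathsf f(\omega,\omega)=k\,(\hat k_x-S^\dagger\hat k_xS).
\label{Eq:onshell}
\end{equation}
In equilibrium the amplitudes are Gaussian with variance $T/\omega$. Wick's theorem turns Eq.~\eqref{Eq:GreenKubo} into
\begin{equation}
\gamma=\frac{\pi}{T}\int_0^{\wmax}\frac{T^2}{\omega^2}\,\mathrm{tr}\,\mathsf f(\omega,\omega)^2\,\dd\omega .
\end{equation}
The operator $\hat k_x$ connects $l$ only to $l\pm1$. Its squared matrix elements between the multiplets $l$ and $l+1$ sum to $(l+1)/3$. In Eq.~\eqref{Eq:onshell} each of them is multiplied by $4\sin^2(\delta_l-\delta_{l+1})$, and each pair occurs twice in the trace. We obtain
\begin{equation}
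\gamma=\frac{2T}{3\pi}\int_0^{\wmax}\!\dd\omega\,\frac{k^2}{\omega^2}\sum_{l\ge0}(l+1)\sin^2(\delta_l-\delta_{l+1}).
\label{Eq:gamma}
\end{equation}
The sum is $k^2/4\pi$ times the transport cross section. Equation \eqref{Eq:gamma} thus has the form of the kinetic drag of Ref.~\onlinecite{BBP}, with Rayleigh--Jeans occupations. A similar reduction of a force correlator to phase shifts is known for fermions \cite{dAgliano}. Here the formula follows from the nonlinear model, with the phase shifts fixed by Eq.~\eqref{Eq:BdG} for any $V$ and $M$. These are zero temperature quantities. Consequently, the diffusion constant of the limiting process, $D=T/\gamma$, does not depend on $T$.

The dependence on $M$ can be made explicit. If a velocity $\bv e^{-i\omega t}$ is imposed in Eq.~\eqref{Eq:linear}, the response is $\bQ=\Ma(\omega)\bv e^{-i\omega t}$, with
\begin{equation}
\Ma(\omega)=2\big(s_x,[L_--(\omega+i0)^2L_+^{-1}]^{-1}s_x\big).
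\end{equation}
The squared frequencies of Eq.~\eqref{Eq:BdG} form the spectrum of $L_+^{1/2}L_ML_+^{1/2}$. In each of the three $l=1$ sectors, this operator differs from $X=L_+^{1/2}L_-L_+^{1/2}$ by a rank-one term $\varphi(\varphi,\cdot)$, with $\varphi=\sqrt{2/M}\,L_+^{1/2}s_i$. The other sectors are unchanged. By the Birman--Krein formula \cite{BK}, such a term multiplies $\det S$ by $\Delta^*/\Delta$, where $\Delta=1+(\varphi,[X-(\omega+i0)^2]^{-1}\varphi)$. Here $\Delta=1+\Ma(\omega)/M$, so that
\begin{equation}
\delta_1(\omega)=\delta_1(\omega)\big|_{M=\infty}-\arg[M+\Ma(\omega)].
\label{Eq:recoil}
\end{equation}
Only the first two terms of the sum in Eq.~\eqref{Eq:gamma} are affected. Recoil changes $\gamma$ by at most $(2T/\pi)\int k^2\omega^{-2}\dd\omega$, whatever the size of the impurity.

\subsection*{Large impurities}

Consider a wall of fixed profile placed at a radius $a\to\infty$, with a barrier higher than $\mu+\wmax$. No wave of the bath propagates inside. The locally flat wall conserves the frequency and the tangential wave vector, so the reflection is total and specular. For $l<ka$ the WKB phase shift is
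\begin{equation}
\delta_l\simeq l\arccos\frac{l}{ka}-\sqrt{k^2a^2-l^2}+\vartheta(k,l/a),
\end{equation}
where $\vartheta$ accounts for the reflection phase of the flat wall. It contributes only $O(1/a)$ to $\delta_{l+1}-\delta_l$, and hence $\sin^2(\delta_l-\delta_{l+1})\simeq1-(l/ka)^2$. Waves with $l>ka$ miss the impurity. To leading order the sum in Eq.~\eqref{Eq:gamma} is $(ka)^2/4$, independently of the wall profile and of $M$. Using Eq.~\eqref{Eq:bogo} and restoring $\hbar$,
\begin{equation}
\gamma=\frac{Ta^2}{6\pi}\int_0^{\wmax}\frac{k^4}{\omega^2}\dd\omega
=\frac{mTa^2}{3\pi\hbar\xi^2}\,J(\Lambda),
\label{Eq:gammalarge}
\end{equation}
where $\Lambda=\xi\kmax$ and
\begin{equation}
\begin{split}
J(\Lambda)&=\int_0^\Lambda\frac{2x^2(x^2+1)}{(x^2+2)^{3/2}}\dd x\\
&=\frac{\Lambda(\Lambda^2+4)}{\sqrt{\Lambda^2+2}}-4\,\mathrm{arsinh}\frac{\Lambda}{\sqrt2}.
\end{split}
\end{equation}

To compare with Eq.~\eqref{Eq:Epstein}, note that in the bulk $L_-=\mu x^2$ and $L_+=\mu(x^2+2)$. The mean number of bosons in a mode is $n_k=(T/2)(L_+^{-1}+L_-^{-1})$. Therefore
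\begin{equation}
\rho_\mathrm{g}\langle v_\mathrm{g}\rangle=m\int\frac{\dd^3k}{(2\pi)^3}\,n_k\frac{\dd\omega}{\dd k}=\frac{mT}{2\pi^2\hbar\xi^2}\,I(\Lambda),
\end{equation}
with $I(\Lambda)=\int_0^\Lambda2(x^2+1)^2(x^2+2)^{-3/2}\dd x$. Equation \eqref{Eq:gammalarge} is then the Epstein law with $\Cd=J/2I$, that is
\begin{equation}
\Cd=\frac12\,\frac{\Lambda(\Lambda^2+4)-4\sqrt{\Lambda^2+2}\;\mathrm{arsinh}(\Lambda/\sqrt2)}
{\Lambda(\Lambda^2+3)-2\sqrt{\Lambda^2+2}\;\mathrm{arsinh}(\Lambda/\sqrt2)} .
\label{Eq:Cd}
\end{equation}
The ratio of the integrands of $J$ and $I$ is the increasing function $x^2/(x^2+1)$. Hence $\Cd$ grows monotonically from $0$ to $1/2$ with $\Lambda$. For the value $\Lambda=2\pi/3$ of Ref.~\onlinecite{GK} we find $J=2.214$, $I=3.753$ and
\begin{equation}
\Cd=0.295,\qquad D=4.26\,\frac{\hbar}{m}\frac{\xi^2}{a^2}.
\end{equation}

The prefactor is small even though every wave is perfectly reflected. The factor $x^2/(x^2+1)$ arises because $\rho_\mathrm{g}\langle v_\mathrm{g}\rangle$ overweights the phonons. The factor $1/2$ is due to the cutoff. Indeed, with $\hbar=1$ and $n=T/\omega$, an integration by parts in Eq.~\eqref{Eq:gammalarge} gives
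\begin{equation}
\gamma=\frac{a^2}{6\pi}\Big[4\int_0^{\kmax}k^3n\,\dd k-\kmax^4\,n(\wmax)\Big].
\label{Eq:parts}
\end{equation}
For free particles the first term is exactly Eq.~\eqref{Eq:Epstein} with $\Cd=1$, and the boundary term removes half of it.

Two further factors enter the value fitted in Ref.~\onlinecite{GK}. There the friction was defined as $M/\tau$, which by Eq.~\eqref{Eq:Cv} is $\gamma M/M^*$. Moreover, the radius $a_\mathrm{I}$ was defined by the displaced volume, and it exceeds the reflection radius $a$. The fitted prefactor should thus be compared with
\begin{equation}
\Cd^\mathrm{fit}\simeq\frac{M}{M^*}\frac{a^2}{a_\mathrm{I}^2}\,\Cd .
\label{Eq:fit}
\end{equation}
A large neutrally buoyant sphere has $M/M^*=2/3$, which gives $\Cd^\mathrm{fit}\to0.197$.

For the simulated sizes we can only make an estimate, neglecting diffraction and refraction in the healing layer. The potential was $V=10\mu\{1-\tanh[(r^2-\eta_a^2)/25\xi^2]\}$, with $\eta_a=2\xi$ or $10\xi$. A wave turns back near $V=\mu+\omega$, with $0<\omega<5.29\mu$. This places $a$ between $3.7\xi$ and $6.4\xi$ for $a_\mathrm{I}=7.6\xi$, and between $10.5\xi$ and $11.7\xi$ for $a_\mathrm{I}=12.7\xi$. With $M/M^*=2/3$, Eq.~\eqref{Eq:fit} gives $0.05$--$0.14$ and $0.13$--$0.17$ respectively. This is consistent with the reported order of magnitude and with the reported slow increase with size.

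\subsection*{Short time-lags}

For $t\ll\tau$ and $\nu\to0$, Eq.~\eqref{Eq:Cv} reduces to the correlator $M/M^*+C_\mathrm{B}(t)$ of the linear dynamics, which is independent of $T$. In equilibrium $\p$ and $\zeta$ are independent. This correlator therefore equals $v_x(t)/v_x(0)$ for the solution of Eq.~\eqref{Eq:linear} with $\zeta(0)=0$. Along that solution $M\bv+\bQ=M\bv(0)$, so that
\begin{equation}
\int_0^\infty e^{i\omega t}C_v(t)\,\dd t=\frac{iM}{\omega\,[M+\Ma(\omega)]},\quad \mathrm{Im}\,\omega>0.
\label{Eq:Laplace}
\end{equation}
The function that fixes the recoil phase shift \eqref{Eq:recoil} also fixes the initial decay.

Let $c=\sqrt{\mu/m}$ be the speed of sound. For $a\gg\xi$ and $\omega\sim c/a$, the problem reduces to the acoustics of a rigid sphere, whose role in classical Brownian motion is well known \cite{ZB}. The velocity potential is proportional to $h_1^{(1)}(\omega r/c)\cos\theta$, with $h_1^{(1)}$ a spherical Hankel function. Matching the normal velocity at $r=a$ and integrating the pressure gives
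\begin{equation}
\Ma(\omega)=\Mf\,\frac{1+\sigma}{2+2\sigma+\sigma^2},\qquad\sigma=-\frac{i\omega a}{c},
\end{equation}
where $\Mf$ is the displaced mass. For $M=\Mf$, the right-hand side of Eq.~\eqref{Eq:Laplace} is $(a/3c)[2/\sigma+\sigma/(\sigma^2+3\sigma+3)]$. Inverting the transform,
\begin{equation}
C_v(t)=\frac23\Big[1+e^{-3ct/2a}\cos\Big(\frac{\sqrt3\,ct}{2a}+\frac\pi3\Big)\Big].
\end{equation}
The correlator falls to $0.61$ at $t=2\pi a/(3\sqrt3\,c)$ and then rises to $2/3$, from where the OU decay starts. For $a=7.6\xi$ the minimum lies at $t\simeq9\xi/c$. Reference~\onlinecite{GK} reports a temperature independent drop for $t\lesssim10\xi/c$, followed at low temperature by a partial recovery. In the present theory both come from the sound emitted while the backflow is being set up.

\section{Discussion}

We have derived the OU dynamics of a finite-size impurity from the nonlinear FTGP model at low temperature. The slow variable is the velocity of the impurity dressed by its backflow, and it is driven by the radiation pressure of the excitations. Equation \eqref{Eq:Cv} describes the velocity correlator at all time-lags. Equations \eqref{Eq:gamma} and \eqref{Eq:Cd} replace the fitted friction of Ref.~\onlinecite{GK} with a prediction.

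These results do not all have the same status. Equations \eqref{Eq:OU}, \eqref{Eq:Cv} and \eqref{Eq:Helfand} are proved in a finite box, under the stated assumption on the ground state. Equation \eqref{Eq:gamma} relies on standard scattering theory, and Eq.~\eqref{Eq:Cd} is its leading semiclassical term. The limit $T\to0$ is taken before $L\to\infty$ and $\nu\to0$. We have not proved an OU law for the infinite isolated fluid up to times of order $\tau$. Nor do we describe the higher temperatures at which the mean free path approaches $a$.

One comparison with the simulations remains open. The theory gives $D=T\tau/M^*$, while Ref.~\onlinecite{GK} measured a value slightly above $T\tau/M$. The ballistic contribution \eqref{Eq:Mazur} of a closed box raises the measured slope, but we cannot tell whether it accounts for the whole difference. Varying $L$ would test this. Varying $M$ at fixed potential would test the role of the added mass, since for a large impurity $\tau$ should be proportional to $M+\Mf/2$.

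Finally, Eq.~\eqref{Eq:parts} shows that part of the reduction of $\Cd$ is specific to the truncated model. In the kinetic formula with Bose occupations the boundary term is absent. Values of $\Cd$ measured in classical field simulations should therefore not be carried over directly to immiscible atomic mixtures.

\end{document}
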